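\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{example}{Example}

\title{Asymptotically optimal strong and weak separating\\ path systems of expanders and hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Counting gives a lower bound for the weak separation number of a graph in terms of its order and size. We prove that this bound is asymptotically attained, even by strongly separating path systems, in every regular graph of large degree $d$ and edge expansion $d^{1-o(1)}$, however many vertices it has. This was known for degrees linear in the number of vertices. We obtain the same conclusion for random graphs, and we show that both separation numbers of the $d$-dimensional hypercube are $(\frac12+o(1))d^2/\log_2d$, which confirms a prediction of Balogh, Csaba, Martin and Pluh\'ar.
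\end{abstract}

\section{Introduction}

Let $G$ be a graph with $n$ vertices and $m$ edges, and let $\mathcal P$ be a family of paths in $G$. The \emph{label} of an edge is the set of members of $\mathcal P$ that contain it. An edge $e$ is \emph{separated from} an edge $f$ if some member contains $e$ and misses $f$. The family is \emph{weakly separating} if all labels are distinct, and \emph{strongly separating} if every edge is separated from every other edge. The least sizes of such families are the \emph{separation numbers} $wsp(G)$ and $ssp(G)$. A path has at most $n-1$ edges, and therefore
\[\kappa(G)\le wsp(G)\le ssp(G),\]
where $\kappa(G)$ is the least $N$ such that $[N]$ has $m$ distinct subsets of total size at most $N(n-1)$. This bound would remain valid if arbitrary sets of at most $n-1$ edges were allowed in place of paths. We ask when it is close to the truth.

Separating systems go back to R\'enyi \cite{renyi}, and those whose sets have bounded size to Katona \cite{katona}. Separation by paths was taken up by Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter and Narayanan \cite{fkkln} and by Balogh, Csaba, Martin and Pluh\'ar \cite{bcmp}, who started two lines of research. One seeks a bound valid for all graphs. After work of Letzter \cite{letzter}, Bonamy, Botler, Dross, Naia and Skokan \cite{bbdns} proved that $ssp(G)\le19n$, and the constant has since been lowered to $10$ \cite{lxy} and to $7.75$ \cite{cny}. We do not determine the best constant here.

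The other line seeks the separation numbers of given graphs, with cliques, random graphs and hypercubes as the original test cases. Cliques are well understood: building on Wickes \cite{wickes}, Kontogeorgiou and Stein \cite{ks} proved that $wsp(K_n)\le n+1$ and $ssp(K_n)\le n+9$, so both numbers are $\kappa(K_n)+O(1)$. The closest result to ours is due to Fernandes, Mota and Sanhueza-Matamala \cite{fms}. For fixed $\alpha>0$, they showed that robustly connected $\alpha n$-regular graphs satisfy $ssp(G)=(\sqrt{3\alpha+1}-1+o(1))n$, which is $(1+o(1))\kappa(G)$. For sparse random graphs there is the bound $O(np\log n/\log(np/\log n))$, valid for $np>1000\log n$ \cite{bcmp}.

In Section \ref{sec3} we show that density plays no role in this phenomenon. A little expansion is enough.

\begin{theorem}\label{thm1}
For every $\varepsilon>0$ there are $c>0$ and $d_0$ such that the following holds for all $d\ge d_0$. Let $G$ be a $d$-regular graph on $n$ vertices in which at least $d^{1-c}|X|$ edges leave every set $X$ of at most $n/2$ vertices. Then $ssp(G)\le(1+\varepsilon)\kappa(G)$.
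\end{theorem}

No relation between $n$ and $d$ is assumed, so the degree may be constant. The theorem covers the regular graphs of \cite{fms}, and every $d$-regular graph, bipartite or not, whose second largest eigenvalue is at most $d-2d^{1-c}$. Some hypothesis is needed, as a disjoint union of copies of $K_{d+1}$ requires $\Omega(n)$ paths. The value of $\kappa$ is easy to find (see Appendix \ref{app}). For instance, as $d\to\infty$, both separation numbers of a graph as in Theorem \ref{thm1} are within a factor $1+\varepsilon+o(1)$ of
\[\frac{d\log n}{2\log d}\quad\text{if }d=n^{o(1)},\qquad\text{and of}\qquad\frac{kd}2\quad\text{if }d^{k-2}\ll n\ll d^{k-1}\text{ for a fixed integer }k\ge3.\]
The proof tolerates small fluctuations of the degrees, which gives the following.

\begin{theorem}\label{thm2}
If $np\ge(\log n)(\log\log n)^{300}$, then with high probability both separation numbers of $G=G(n,p)$ are $(1+o(1))\kappa(G)$.
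\end{theorem}

The hypercube $Q_d$ expands too poorly for Theorem \ref{thm1}. Its weak separation number was asked for in \cite{fkkln}. Balogh, Csaba, Martin and Pluh\'ar \cite{bcmp} proved that $d^2/(4\log d)\le ssp(Q_d)\le3d^2+d-4$ for $d\ge2$, and they predicted that the lower bound has the correct order. In Section \ref{sec4} we confirm this and find the constant, which is again the one given by $\kappa$.\footnote{A remark in \cite{bcmp} suggests that $wsp(Q_d)=O(d)$. As $\kappa$ also bounds $wsp$, this is impossible when paths may not repeat vertices.}

\begin{theorem}\label{thm3}
Both $wsp(Q_d)$ and $ssp(Q_d)$ are $(1+o(1))\,d^2/(2\log_2d)$.
\end{theorem}

\section{Definitions and Preliminaries}

Logarithms are natural unless a base is shown. We write $\partial X$ for the set of edges with exactly one end in $X$, and $G^r$ for the graph joining the vertices at distance at most $r$ in $G$. An edge \emph{touches} $X$ if it has an end in $X$. An $n$-vertex graph is a \emph{$(d,t)$-expander} if
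\begin{itemize}[leftmargin=13mm]
\item[\textbf{(E1)}] all of its degrees are $(1\pm t^{-50})d$;
\item[\textbf{(E2)}] $|\partial X|\ge d|X|/t$ whenever $|X|\le n/2$.
\end{itemize}
The statement that we prove in Section \ref{sec3} is this.

\begin{theorem}\label{thm4}
For every $\varepsilon\in(0,1)$ there is $d_0$ such that, if $d\ge d_0$ and $\log^2d\le t\le d^{\varepsilon/10^8}$, then every $(d,t)$-expander $G$ satisfies $ssp(G)\le(1+\varepsilon)\kappa(G)$.
\end{theorem}

Theorem \ref{thm1} follows by taking $t$ as large as allowed. For Theorem \ref{thm2}, take $d=(n-1)p$ and $t=\log^2d$. By Chernoff's inequality and a union bound, with high probability all degrees are $d+O(\sqrt{d\log n})$, which gives \textbf{(E1)}, and $|\partial X|\ge d|X|/4$ whenever $|X|\le n/2$.

Until the end of Section \ref{sec3}, let $\varepsilon$, $d$, $t$ and $G=(V,E)$ be as in Theorem \ref{thm4}. Asymptotic notation refers to $d\to\infty$ and is uniform in $t$ and $G$. Implicit constants may depend on $\varepsilon$ and on two integers $B,K$ chosen in terms of $\varepsilon$. We write $a\approx b$ for $a=(1+O(t^{-50}))b$. We will use that, in a graph of maximum degree at most $R$, each vertex lies in at most $(eR)^j$ connected sets of size $j$. We also need the following tools.

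\begin{itemize}[leftmargin=13mm]
\item[\textbf{(T1)}] \emph{Local lemma.} Let $0<\delta\le1$. Consider finitely many events, each event $A$ being determined by a non-empty set $v(A)$ of variables from an independent family. If every variable $x$ satisfies $\sum_{A:\,x\in v(A)}\Pr(A)e^{\delta|v(A)|}\le\delta/2$, then some outcome avoids all of the events. This is the general local lemma \cite{as} with weights $\Pr(A)e^{\delta|v(A)|}$, since $1-y\ge e^{-2y}$ on $[0,\frac12]$.

\item[\textbf{(T2)}] \emph{Splitting.} Colour the elements of a finite set independently at random, using at most $d$ colours. Consider subsets of size at most $2d$, each element lying in at most $4d$ of them. Then, in some outcome, the number of elements of each colour in each subset is within $t^{-50}\max\{\mu,t^{110}\}$ of its mean $\mu$. Indeed, by Chernoff's inequality each requirement fails with probability at most $2e^{-t^{10}/3}$, and \textbf{(T1)} applies with $\delta=1/d$.

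\item[\textbf{(T3)}] \emph{McDiarmid's inequality} \cite{mcd}. If changing the $i$th of some independent variables changes a function of them by at most $c_i$, then the function exceeds its mean by at least $y$ with probability at most $\exp(-2y^2/\sum c_i^2)$. The same holds for the lower tail.

\item[\textbf{(T4)}] \emph{Cheeger's inequality} \cite{mohar}. If a graph has maximum degree at most $\Delta$, and $|\partial X|\ge h|X|$ for every set $X$ of at most half of its vertices, then its second smallest Laplacian eigenvalue is at least $h^2/(2\Delta)$.

\item[\textbf{(T5)}] \emph{Pseudorandom matchings.} Let $q$ be large. Consider a $4$-uniform hypergraph with degrees at most $q$ and codegrees at most $q^{3/4}$, and a family $\mathcal A$ of sets of hyperedges. If $|\mathcal A|$ and the number of hyperedges are at most $\exp(q^{10^{-8}})$, then some matching $\mathcal M$ satisfies
\[|\mathcal M\cap A|\ge(1-q^{-1/3200})|A|/q-q^{1/4}\quad\text{for all }A\in\mathcal A.\]
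This is Theorem 1.2 of Ehard, Glock and Joos \cite{egj} for indicator weights, with $r=4$ and $\delta=1/4$. The inequality is trivial when $|A|<q^{5/4}$.
\end{itemize}

\subsection{Overview of the Construction}

\subsubsection{Expanders: Proof sketch for Theorem \ref{thm4} (Section \ref{sec3})}

To approach $\kappa(G)$, almost all paths must be almost spanning and almost all labels must be about as small as possible. As in \cite{fms}, we distribute the edges among linear forests and then join each forest into a path.

We first partition $V$ into $B$ \emph{reservoirs} that induce expanders. Expansion of random induced subgraphs, and its use for building long cycles, has been studied in \cite{bj,chs,lms} for degrees at least polylogarithmic in $n$. For constant degree a union bound is not available. We approximate each sparse cut by one determined by a small sample, in the manner of the container method, and apply the local lemma to connected samples, as Bilu and Linial \cite{bl} did for connected sets.

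Inside each reservoir, short random walks form a subdivision of a much stronger expander. There we can use the tree-growing method of Friedman and Pippenger \cite{fp}, with unused branches rolled back (see \cite{dkn}). It joins any linear forest outside the reservoir into one path, provided that its ends are well spread. We obtain such forests by a layering used for linear arboricity in \cite{ffj}.

The paths then come in \emph{rounds}, each of which decomposes a subgraph with the help of one reservoir. If $n$ exceeds a large power of $d$, there are many rounds, and random subgraphs suffice, much as in \cite{bcmp}. Otherwise the labels have bounded size, and we may need almost all of the smallest ones. In that case every round splits the edges that are not yet distinguished as evenly as possible.

\subsubsection{Hypercubes: Proof sketch for Theorem \ref{thm3} (Section \ref{sec4})}

We cut $Q_d$ into small parallel subcubes. Each path visits all of them and follows a Hamilton cycle in each. An error-correcting code decides which cycles share a path. A negligible number of further paths separates edges within a subcube.

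\section{Proof that $ssp(G)\le(1+\varepsilon)\kappa(G)$}\label{sec3}

In the first three subsections, $B\ge5$ and $K$ are arbitrary fixed positive integers.

\subsection{Reservoirs}

\begin{lemma}\label{partition}
There is a partition $V=U_1\cup\dots\cup U_B$ such that, for each $b\in[B]$, every vertex has $\approx d/B$ neighbours in $U_b$, and $e(X,U_b\setminus X)\ge d|X|/t^2$ for all $X\subseteq U_b$ with $|X|\le|U_b|/2$.
\end{lemma}

\begin{proof}
Place the vertices in the parts independently and uniformly. Let $\partial_bC$ consist of the edges of $\partial C$ with both ends in $U_b$. For $F\subseteq V$, let $C(F)$ be the set of vertices with at least $\sqrt d/(2B)$ neighbours in $F$. We first find an outcome with the required degrees in which
\begin{equation}\label{cut}
|\partial_bC(F)|\ge\frac{|\partial C(F)|}{2B^2}-d^{1.1}|F|\qquad\text{for all $F$ and $b$.}
\end{equation}
If $F_1,F_2,\dots$ are the components of $F$ in $G^3$, then the sets $C(F_i)$ partition $C(F)$ and no edge joins two of them. So both sides of \eqref{cut} add over components, and it suffices to consider $F$ connected in $G^3$.

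The left side of \eqref{cut} has mean $\mu=|\partial C(F)|/B^2$, which we may assume to be positive. Moving a vertex changes it by at most the number of edges of $\partial C(F)$ at that vertex. The squares of these numbers sum to at most $4dB^2\mu$. Since $(\mu/2+d^{1.1}|F|)^2\ge2\mu d^{1.1}|F|$, \textbf{(T3)} shows that \eqref{cut} fails with probability at most $\exp(-d^{0.1}|F|/B^2)$. This event depends only on the at most $5d^2|F|$ vertices within distance $2$ of $F$. Each vertex is involved in at most $5Bd^{2+4j}$ such events with $|F|=j$. Hence \textbf{(T1)}, with $\delta=d^{-3}$, lets us avoid these events together with the events of \textbf{(T2)} for the neighbourhoods in $G$.

Fix such an outcome. Suppose that $X\subseteq U_b$ has $|X|\le|U_b|/2$ and $e(X,U_b\setminus X)<d|X|/t^2$. Let $F$ contain each vertex of $X$ independently with probability $d^{-1/2}$, and put $C=C(F)$. All but $O(|X|/t^2)$ vertices of $X$ have at least $0.7d/B$ neighbours in $X$, and each of those lies outside $C$ with probability $e^{-\Omega(\sqrt d)}$. By Markov's inequality, a vertex $v\in U_b\setminus X$ lies in $C$ with probability at most $2B|N(v)\cap X|/d$, and these probabilities sum to $O(|X|/t^2)$. So we can choose $F$ with
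\[|F|\le3|X|/\sqrt d\qquad\text{and}\qquad|X\triangle(C\cap U_b)|=O(|X|/t^2).\]
It follows that $|\partial_bC|=O(d|X|/t^2)$. It also follows that $C$ and $V\setminus C$ both have at least $|X|/2$ vertices, so $|\partial C|\ge d|X|/(2t)$ by \textbf{(E2)}. Now \eqref{cut} gives $|\partial_bC|\ge d|X|/(4B^2t)-3d^{0.6}|X|$, a contradiction.
\end{proof}

\subsection{Joining paths through a reservoir}

Fix a partition as in Lemma \ref{partition}, and set $\sigma:=t^{-39}$.

\begin{lemma}\label{link}
For each part $U$ there are disjoint sets $Z^-,Z^+\subseteq U$ and a graph $\Gamma\subseteq G[U]$ of maximum degree at most $2t^{60}$ with the following properties. Every vertex of $G$ has $\approx\sigma d$ neighbours in each of $Z^-$ and $Z^+$. Every family of vertex-disjoint $Z^-$--$Z^+$ paths with no inner vertex in $U$ is contained in a single path whose other edges lie in $\Gamma$.
\end{lemma}

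\begin{proof}
Set $\ell:=\lceil t^5\rceil$, $D:=\lceil t^{11}\rceil$ and $\rho:=t^{-38}$. By \textbf{(T2)}, there are disjoint sets $Z^-,Z^+,Y\subseteq U$ in which every vertex of $G$ has $\approx\sigma d$, $\approx\sigma d$ and $\approx\rho d$ neighbours, respectively. Put $Z:=Z^-\cup Z^+$, $W:=Z\cup Y$ and $M:=\lceil|Y|/21\rceil$. Double counting gives $|U|\approx n/B$, $|Z|\approx2\sigma n$ and $|Y|\approx\rho n$.

\paragraph{I. Random walks.} Consider the walk on $G[U]$ that moves along each incident edge with probability $1/(4d)$ and otherwise stays where it is. Its transition matrix $P$ is symmetric and positive semidefinite. By \textbf{(T4)}, its second largest eigenvalue is at most $1-1/(16t^4)$, so that of $P^\ell$ is at most $1/d$.

From each $w\in W$ start $D$ numbered walks, all independent. Each takes $\ell$ steps according to $P$, followed by one step to a uniformly random neighbour in $Y$. Its \emph{trace} is the set of vertices other than $w$ that it visits in the first $\ell$ steps. A walk from $w$ is \emph{clean} if its trace avoids $W$, the traces of the earlier walks from $w$, and the traces of all walks from other vertices. Let $A_w$ be the event that more than $D/50$ walks from $w$ are not clean, or that more than $t^{60}$ walks end at $w$. We claim that
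\begin{equation}\label{clean}
\Pr(A_w)\le3\exp(-t^6/200).
\end{equation}

Expose the walks from $w$ in order. Say that one \emph{fails} if its trace meets $W$ or an earlier trace from $w$. Each step moves into these sets with conditional probability at most $(2\rho d+D\ell)/(4d)\le\rho$. So the probability that at least $D/100$ walks fail is at most $2^D(\ell\rho)^{D/100}\le e^{-D}$.

The remaining traces from $w$ are disjoint, avoid $W$, and have at most $D\ell$ vertices in total. For $u\in U\setminus W$ and $j\le\ell$, symmetry gives $\sum_{w'\in W}P^j(w',u)=\sum_{w'\in W}P^j(u,w')\le\ell\rho$. So the expected number of walks from other vertices that meet these traces is at most $D^2\ell^3\rho=o(1)$. Those walks are independent. Hence the probability that at least $r:=\lceil D/(100\ell)\rceil$ of them do so is at most $e^{-r}$. Each of them meets at most $\ell$ of the disjoint traces, so otherwise at most $D/100$ further walks from $w$ are not clean.

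Finally, $\sum_{w'\in W}P^\ell(w',u)\le1$ for every $u$, so the expected number of walks ending at $w$ is at most $4D/\rho\le t^{50}$. Chernoff's inequality completes the proof of \eqref{clean}.

\paragraph{II. An expanding digraph.} Let $X\subseteq W$ be connected in $G^{2\ell+2}$, with $1\le|X|\le M$. Let $X'\subseteq Y$ consist of at most $20|X|$ vertices within distance $\ell+1$ of $X$. Let $A_{X,X'}$ be the event that at least $0.98D|X|$ of the walks from $X$ end in $X'$. For $u\in U$, put $g(u):=|N(u)\cap X'|/|N(u)\cap Y|$. Then $0\le g\le1$ and $\sum_ug(u)\approx|X'|/(B\rho)$. The expected number of walks from $X$ that end in $X'$ is $D$ times
\[\langle\mathbf 1_X,P^\ell g\rangle\le\frac{|X|}{|U|}\sum_ug(u)+\frac{\sqrt{|X|}\,\|g\|_2}d\le\Big(\frac{20}{21}+o(1)\Big)|X|\le0.96|X|.\]
By \textbf{(T3)}, $\Pr(A_{X,X'})\le\exp(-D|X|/1250)$.

We apply \textbf{(T1)} with the walks as variables. Balls of radius $2\ell+2$ have at most $R:=(2d)^{2\ell+3}$ vertices, and $\log R=o(t^6)$. Each $A_w$ depends on at most $DR$ walks, and each walk is involved in at most $R$ of these events. An event $A_{X,X'}$ with $|X|=j$ depends on $Dj$ walks, and each walk is involved in at most $(eR)^{21j}$ of them. Thus \textbf{(T1)} applies with $\delta=1/(DR)$, and we fix an outcome avoiding all of the events.

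Let $J$ be the digraph on $W$ with an arc from the start to the end of each clean walk. Its out-neighbourhoods $N^+(X)$ lie in $Y$ and satisfy
\begin{equation}\label{expand}
|N^+(X)|>20|X|\qquad\text{for all }X\subseteq W\text{ with }1\le|X|\le M.
\end{equation}
Indeed, if this failed for a set $X$ connected in $G^{2\ell+2}$, then $A_{X,N^+(X)}$ would occur. In general, the components of $X$ in $G^{2\ell+2}$ have disjoint out-neighbourhoods.

For each arc of $J$ other than a loop, choose a path between its ends whose interior lies in the trace of its walk. These interiors are disjoint and avoid $W$. Let $\Gamma$ be the union of the chosen paths. Its maximum degree is at most $D+t^{60}$. It now suffices to join the given paths by arcs of $J$, ignoring directions.

\paragraph{III. Growing trees.} Consider subgraphs $T$ of $J$ that are disjoint unions of out-trees, with root set exactly $Z$ and with out-degrees at most $2$. Call $T$ \emph{good} if
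\[\varphi(X):=|N^+(X)\setminus V(T)|-\sum_{x\in X}\big(2-d_T^+(x)\big)\ge0\qquad\text{for all }X\subseteq W\text{ with }|X|\le2M,\]
where $d_T^+(x)=0$ for $x\notin V(T)$. By \eqref{expand}, the subgraph with vertex set $Z$ and no arcs is good. Deleting a non-root leaf preserves goodness, since the leaf becomes available to every set containing its parent.

Suppose that $T$ is good, that $|V(T)|\le10M$, and that $x\in V(T)$ has $d_T^+(x)<2$. We show that $x$ can be given a new child so that $T$ stays good. Call $X$ \emph{tight} if $|X|\le2M$ and $\varphi(X)=0$. For $M<|X|\le2M$ we have $\varphi(X)\ge20M-10M-4M>0$, so tight sets have size at most $M$. As $\varphi$ is submodular, the union of two tight sets is therefore tight. Let $X^*$ be the union of all tight sets that avoid $x$. Since $\varphi(X^*\cup\{x\})\ge0$, some $y\in N^+(x)$ lies outside $V(T)\cup N^+(X^*)$. Adding the arc $xy$ lowers $\varphi$ by at most $1$, and does not lower it on sets containing $x$ or on subsets of $X^*$. So the result is good.

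\paragraph{IV. Joining.} Start with the given paths and with $T=Z$. We maintain that $T$ is good, that it contains all vertices of $W$ on the current paths, and that the ends of these paths are roots without children. Suppose that $r\ge2$ paths remain. Pick one end of each, and divide these ends into two groups of size at least $r/3$. From each group, grow $T$ breadth-first by exactly $M$ new vertices. They lie at depth at most $\log_2(3M/r)+1$.

By \eqref{expand}, the out-neighbourhood of the first $M$ new vertices misses fewer than $M$ vertices of $Y$. So some arc goes from them to the other $M$ new vertices. This arc and the two branches leading to its ends join two of our paths. Keep these two branches in $T$, and delete the other new vertices leaf by leaf.

As $M/|Z|=\Theta(t)$, the number of vertices that are kept over the whole process is at most
\[|Z|+\sum_{r=2}^{|Z|}\big(2\log_2(3M/r)+2\big)=O(|Z|\log t)=o(M).\]
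So $|V(T)|\le3M$ at all times, and we can continue until one path remains.
\end{proof}

Apply Lemma \ref{link} to each $U_b$, obtaining $Z_b^-$, $Z_b^+$ and $\Gamma_b$. We call the vertices of $Z_b^-\cup Z_b^+$ \emph{ports}. Colour the edges of $G$ at random, using each $b\in[B]$ with probability $1/(\sigma\sqrt d)$ and a dummy colour otherwise. Let $S_b$ consist of $\Gamma_b$ and the edges of colour $b$ between $Z_b^-\cup Z_b^+$ and $V\setminus U_b$. By \textbf{(T2)}, we may assume the following.

\begin{itemize}[leftmargin=13mm]
\item[\textbf{(S1)}] The graphs $S_b$ are edge-disjoint and have maximum degree at most $d^{0.6}$. Every edge of $S_b$ touches $U_b$.
\item[\textbf{(S2)}] In $S_b$, every vertex outside $U_b$ has at least $\sqrt d/2$ neighbours in each of $Z_b^-$ and $Z_b^+$, and every port of $U_b$ has at most $2\sqrt d/\sigma$ neighbours outside $U_b$.
\end{itemize}

\subsection{One round of paths}

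A \emph{$b$-cover} of a graph $H\subseteq G-U_b$ is a family of paths in $H\cup S_b$ that contains each edge of $H$ exactly once. Given a partition of $E(H)$ into sets called \emph{bundles}, the cover \emph{splits} the bundles if no path contains two edges of one bundle.

\begin{lemma}\label{crude}
If $H\subseteq G-U_b$ has maximum degree at most $\Delta$ and its bundles have size at most $\Delta$, where $\Delta\ge1$, then $H$ has a $b$-cover of size at most $9\Delta/\sigma$ that splits the bundles.
\end{lemma}

\begin{proof}
Orient $H$ arbitrarily. By \textbf{(S2)}, the heads of any $j$ edges have at least $j\sigma/(4\Delta)$ neighbours in $Z_b^+$ in the graph $S_b$. The same holds for tails and $Z_b^-$. By Hall's theorem, we can extend each edge $uv$ to a path $z^-uvz^+$ in $H\cup S_b$, with $z^\pm\in Z_b^\pm$, so that every port is used at most $\lceil4\Delta/\sigma\rceil$ times. Each of these paths shares a vertex or a bundle with at most $3\Delta+2\lceil4\Delta/\sigma\rceil$ others. Divide them greedily into at most $9\Delta/\sigma$ classes without such conflicts, and apply Lemma \ref{link} to each class.
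\end{proof}

\begin{lemma}\label{round}
Let $H$ be a spanning subgraph of $G-U_b$ with all degrees $\approx h$, where $h\ge t^{200}$.
\begin{enumerate}[(a)]
\item $H$ has a $b$-cover of size at most $(1+o(1))h/2$.
\item Suppose also that $n\le d^K$ and $h\ge d/t$, and that $E(H)$ is partitioned into bundles of size at most $h/2$ and maximum degree at most $t$. Then such a cover can be chosen to split the bundles.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L:=2\lceil t^{40}\rceil$, and partition $V\setminus U_b$ uniformly at random into \emph{layers} $V_1,\dots,V_L$. As $L$ is even, the clique on $[L]$ decomposes into $L/2$ Hamilton paths. For $j\in[L/2]$, let $H_j$ consist of the edges of $H$ between layers that are consecutive on the $j$th path, oriented along that path. Let $H_0$ consist of the edges of $H$ inside layers. By \textbf{(T2)}, we may assume that, for some integer $q\approx h/L$,
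\begin{itemize}[leftmargin=13mm]
\item[\textbf{(L1)}] every vertex of $H$ has $\approx q$, and at most $q$, $H$-neighbours in each layer;
\item[\textbf{(L2)}] every port of $U_b$ has at most $4\sqrt d/(\sigma L)=O(\sqrt d/t)$ $S_b$-neighbours in each layer.
\end{itemize}
In (b) we may also assume that
\begin{itemize}[leftmargin=13mm]
\item[\textbf{(L3)}] every bundle has at most $q$ edges in each of $H_0,\dots,H_{L/2}$.
\end{itemize}
Indeed, each of these numbers has mean at most $h/L$ and depends on at most $h$ vertices, each of which changes it by at most $t$. By \textbf{(T3)}, it exceeds $(1+t^{-50})h/L$ with probability $\exp(-\Omega(h/t^{182}))$. Since $n\le d^K$, a union bound gives all three properties at once.

For $j\ge1$, the digraph $H_j$ is acyclic. Its out-degrees are $\approx q$ outside its last layer, and its in-degrees are $\approx q$ outside its first layer.

(a) Fix $j\ge1$. We add $q-d^+_{H_j}(v)$ arcs, possibly parallel, from each $v\notin U_b$ to its $S_b$-neighbours in $Z_b^+$. If each $v$ spread this number evenly over those neighbours, then by \textbf{(S2)} and \textbf{(L2)} each port would receive at most
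\[\frac2{\sqrt d}\Big(O(\sqrt d/t)\,q+\frac{2\sqrt d}\sigma\,O(t^{-50})\,q\Big)\le q.\]
By the integrality of flows, we can choose the arcs so that each port receives at most $q$ of them. In the same way, add arcs from $Z_b^-$ to raise all in-degrees outside $U_b$ to $q$.

By K\H{o}nig's edge-colouring theorem, the arcs can be coloured with $q$ colours so that, in each colour, all in-degrees and out-degrees are at most $1$. Outside $U_b$ they are then exactly $1$. As $H_j$ is acyclic, each colour class is a family of disjoint $Z_b^-$--$Z_b^+$ paths, which Lemma \ref{link} joins into one path. Doing this for all $j\ge1$ and applying Lemma \ref{crude} to $H_0$, with singleton bundles, we use at most $Lq/2+9q/\sigma=(1+o(1))h/2$ paths.

(b) Fix $j\ge1$. For every arc $e=uv$ of $H_j$ and every colour $i\in[q]$, form the hyperedge
\[\{e,\ (u,+,i),\ (v,-,i),\ (\beta(e),i)\},\]
where $\beta(e)$ is the bundle of $e$. By \textbf{(L1)} and \textbf{(L3)}, the resulting hypergraph has degrees at most $q$. Its codegrees are at most $t$, and $q\ge d^{0.99}$. A matching in it is a partial colouring of $H_j$ in which each colour class is a union of disjoint directed paths with at most one edge from each bundle. We apply \textbf{(T5)} with the following $d^{O(1)}$ sets.

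First, let $E'$ be the set of arcs of $H_j$ leaving a vertex, entering a vertex, or belonging to a bundle, so that $|E'|\le q$. We include the set of all $q|E'|$ hyperedges formed from $E'$. This ensures that at most $q^{1-1/3200}+q^{1/4}\le q/L$ arcs of $E'$ remain uncoloured.

Second, let $z\in Z_b^+$ and $i\in[q]$, and let $X$ be the set of $S_b$-neighbours of $z$ in the layers other than the last. We include the set of the $\approx q|X|$ hyperedges that contain $(v,+,i)$ for some $v\in X$. This ensures that at most $O(t^{-50}|X|)+q^{1/4}$ vertices of $X$ have no outgoing arc of colour $i$. By \textbf{(S2)} and \textbf{(L2)}, at most $\sqrt d/2$ of the $S_b$-neighbours of $z$ outside $U_b$ then have no such arc. We include the analogous sets for $Z_b^-$ and incoming arcs.

For each colour $i$, Hall's theorem and \textbf{(S2)} now match, in $S_b$, all vertices outside $U_b$ with no outgoing arc of colour $i$ into $Z_b^+$. Similarly, those with no incoming arc of colour $i$ are matched into $Z_b^-$. Lemma \ref{link} turns each colour class into one path, which gives $Lq/2$ paths over all $j\ge1$. The uncoloured edges and $H_0$ together form a graph with maximum degree at most $2q$ and at most $2q$ edges from each bundle. Lemma \ref{crude} covers it with $o(h)$ further paths that split the bundles.
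\end{proof}

We now assemble the separating system. Write $\kappa:=\kappa(G)$, and set
\[\eta:=\varepsilon/20,\qquad B_0:=\lceil4/\eta\rceil,\qquad K:=\lceil B_0/\eta\rceil.\]

\subsection{The case $n>d^K$}

Take $B:=B_0$ and $s:=\lceil d^{1-\eta}\rceil$. Let $k$ be the least multiple of $B$ with $k\ge(1+4\eta)\log m/\log d$. Since $m>d^K$, we have $k\le(1+5\eta)\log m/\log d$. We use $k$ rounds, and assign each $b\in[B]$ to $k/B$ of them. In a round with index $b$, colour the edges of $G-U_b$ uniformly with $s$ colours. All choices are independent.

For distinct edges $e,f$, there are at least $(1-\eta)k$ rounds in which both are coloured. Let $A_{e,f}$ be the event that their colours agree in all such rounds. It depends on at most $2k$ variables, and
\[\Pr(A_{e,f})\exp(2k/d)\le d^{-(1-2\eta)k}\le m^{-1-\eta}\le\frac1{md^2}.\]
Each variable is involved in at most $m$ of these events. By \textbf{(T1)} with $\delta=1/d$, we can avoid them all, together with the events of \textbf{(T2)} for the edges at each vertex in each round. Then every colour class has all degrees $\approx h:=(1-1/B)d/s\ge t^{200}$ outside the reservoir of its round. Take a $b$-cover of each class from Lemma \ref{round}(a).

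Given distinct edges $e$ and $f$, choose a round in which they receive different colours, and let $b$ be its index. Since $f$ does not touch $U_b$, it is not in $S_b$. So the path of this round that contains $e$ misses $f$. The system is therefore strongly separating. Its size is at most
\[(1+o(1))\frac{ksh}2\le(1+5\eta+o(1))\frac{d\log m}{2\log d}\le(1+\varepsilon)\kappa,\]
where the last step uses Lemma \ref{kappa}(a) of Appendix \ref{app}.

\subsection{The case $n\le d^K$}

Now take $B$ sufficiently large in terms of $K$ and $\eta$. Define
\[x:=\min\Big\{K+3,\ \frac{2\kappa}{(1-\eta)d}\Big\},\qquad k:=\lfloor x\rfloor,\qquad a:=k+1-x,\qquad N:=(1-\eta)\frac{xd}2\le\kappa.\]
Our labels will have average size about $x$. We have $x>1$, because $\kappa n\ge m-1$. We claim that
\begin{equation}\label{room}
(a+\eta/2)\,m\le(1+o(1))N^k/k!.
\end{equation}
If $x=K+3$, this follows from $m\le d^{K+1}$. Otherwise $N=\kappa$, so $[N]$ has $m$ distinct subsets of total size at most $Nn\le(x-\eta/2)m$. Their total size is at least $(k+1)m-\sum_{i\le k}(k+1-i)\binom Ni$, which gives \eqref{room}. In particular $m=O(d^k)$. Since $m\ge d^2/3$, it follows that $k\ge2$.

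\paragraph{Choosing the rounds of each edge.} Let $S:=\bigcup_bS_b$ and $G_0:=G-E(S)$. The rounds are the pairs $(b,j)\in[B]^2$. Each edge $e$ of $G_0$ independently receives a random set $T(e)$ of rounds, its \emph{type}, as follows.
\begin{itemize}
\item Its size is $k$ with probability $a$, and $k+1$ otherwise.
\item Its first coordinates form a uniformly random set of that size among the indices $b$ for which $e$ does not touch $U_b$.
\item If the size is $k+1$, the second coordinates share one uniformly random value. If it is $k$, they are uniformly random subject to not being all equal.
\end{itemize}
By the last rule, no type is contained in another. Let $H_{b,j}$ be the spanning subgraph of $G-U_b$ formed by the edges whose type contains $(b,j)$. Counting the neighbours in its own reservoir separately, each vertex of $H_{b,j}$ has expected degree
\[\approx\frac dB\cdot\frac x{(B-1)B}+\frac{(B-2)d}B\cdot\frac x{(B-2)B}=\frac{xd}{B(B-1)}=:h.\]

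Put $s:=\lfloor h/2\rfloor$, and give each edge $e$ of $G_0$ a uniformly random \emph{tag} from $[s^{|T(e)|-1}]$. By \eqref{room}, the expected number of edges with a given type of size $k$ and a given tag is at most
\[\frac{am}{\binom{B-2}k(B^k-B)s^{k-1}}\le(1+o(1))\frac{(1-\eta)^kB^{2k}}{k!\binom{B-2}k(B^k-B)}\,s\le(1-\eta)s,\]
since $2\le k\le K+3$ and $B$ is large. For a type of size $k+1$, this expectation is at most $m/s^k=O(1)$. The expected number of edges with a given type and tag at a given vertex is at most $2d/s=O(1)$. By Chernoff's inequality and a union bound over $d^{O(1)}$ events, we can fix types and tags such that
\begin{itemize}[leftmargin=13mm]
\item[\textbf{(R1)}] all degrees of each $H_{b,j}$ are $\approx h$;
\item[\textbf{(R2)}] the edges with a given type and tag number at most $s$ and form a graph of maximum degree at most $t$.
\end{itemize}

\paragraph{Separating the edges of $G_0$.} We process the rounds in any order. In round $(b,j)$, we take a $b$-cover of $H_{b,j}$ from Lemma \ref{round}(b), with bundles chosen below. A \emph{class} is a maximal set of edges that have the same type $T$ and lie on the same path in each processed round of $T$. We maintain that, once $i\ge1$ rounds of $T$ have been processed, every class of type $T$ has at most $s^{|T|-i}$ edges.

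Let $T$ be a type containing the current round. If this is the first round of $T$, we bundle the edges of type $T$ by their tags, which is allowed by \textbf{(R2)}. There are at most $s^{|T|-1}$ such bundles. If $i\ge1$ rounds of $T$ have already been processed, we cut each class of type $T$ into at most $s^{|T|-i-1}$ bundles of size at most $s$. Each class lies on a path, so these bundles have maximum degree at most $2$. In both cases, every new class has at most one edge from each bundle, and the bound is maintained. At the end, all classes are singletons.

Let $e\in E(G_0)$ and $f\ne e$. If $f\in E(G_0)$ has the same type as $e$, then they lie on different paths in some round. If $f\in E(G_0)$ has another type, then the path containing $e$ in a round of $T(e)\setminus T(f)$ misses $f$. If $f\in E(S_{b'})$, then $T(e)$ contains a round $(b,j)$ with $b\ne b'$, since $k\ge2$. By \textbf{(S1)}, no path of that round contains $f$. So $e$ is separated from every other edge.

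\paragraph{Separating the edges of $S$.} Let $\Delta:=\lceil d^{0.7}\rceil$, which exceeds the maximum degree of $S$. For each $b\in[B]$, apply Lemma \ref{crude} to $S-U_b$ a total of $2K+2$ times. Before each application, cut every maximal set of edges that have shared their paths in all previous applications into as few bundles of size at most $\Delta$ as possible. A set of size $y$ is then divided into sets of size at most $\lceil y/\Delta\rceil$. As $\Delta^{2K+2}\ge m$, any two edges of $S-U_b$ lie on different paths in one of these covers. Altogether we add $O(\Delta/\sigma)=o(d)$ paths.

Let $e\in E(S)$ and $f\ne e$. As $B\ge5$, there is $b$ such that neither edge touches $U_b$. If $f\in E(S)$, one of the new $b$-covers puts $e$ and $f$ on different paths. Otherwise, these covers contain $e$ and avoid $f$ altogether.

The whole system is thus strongly separating, and its size is at most
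\[(1+o(1))B^2\,\frac h2+o(d)=(1+o(1))\frac B{B-1}\cdot\frac N{1-\eta}\le(1+\varepsilon)\kappa.\]
This proves Theorem \ref{thm4}, and with it Theorems \ref{thm1} and \ref{thm2}. \qed

\section{Proof that $ssp(Q_d)\le(1+o(1))\,d^2/(2\log_2d)$}\label{sec4}

The lower bound of Theorem \ref{thm3} is Lemma \ref{kappa}(a) with $m=d2^{d-1}$. For the upper bound, we use that $Q_r$ has $\lfloor r/2\rfloor$ edge-disjoint Hamilton cycles \cite{abs}. Fix $\eta\in(0,\frac14)$, and set
\[q:=\lceil d/\log^2d\rceil,\qquad s:=2q,\qquad k:=\lceil(1+2\eta)d/\log_2d\rceil.\]
Cover the $d$ coordinates by $\lceil d/s\rceil$ sets of size $s$. For each of these sets $I$, we find at most $kq+8s^2$ paths that separate every edge whose direction is in $I$ from all other edges of $Q_d$. This suffices, because $\eta$ is arbitrary and
\[\lceil d/s\rceil(kq+8s^2)=(1+2\eta+o(1))\frac{d^2}{2\log_2d}.\]

Fix $I$. The edges with direction in $I$ form disjoint copies of $Q_s$, which we call \emph{fibres}, indexed by the vertices $y$ of $Q_{d-s}$. Decompose $Q_s$ into Hamilton cycles $C_i$, $i\in\mathbb Z_q$, and orient each of them.

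\paragraph{Edges in different fibres.} We assign to each fibre $y$ a word $w(y)\in\mathbb Z_q^k$ so that
\begin{itemize}[leftmargin=13mm]
\item[\textbf{(H1)}] for $y\ne y'$, the word $w(y)-w(y')$ differs from every constant word in more than $\eta k$ positions.
\end{itemize}
This can be done greedily. Each chosen word excludes at most $q2^kq^{\eta k}$ words, and $2^dq2^kq^{\eta k}<q^k$ because $\log_2q=(1-o(1))\log_2d$ and $(1-\eta)(1+2\eta)>1$.

Order the fibres along a Hamilton path of $Q_{d-s}$. For $r\in[k]$ and $j\in\mathbb Z_q$, define a path $P_{r,j}$ that starts at an independent, uniformly random vertex of the first fibre. On entering a fibre $y$, it follows the cycle $C_{j+w_r(y)}$ until it has visited the whole fibre, and then it steps to the next fibre, if there is one. An edge $e$ of the cycle $C_i$ in the fibre $y$ can thus lie on only one path of round $r$, namely $P_{r,\,i-w_r(y)}$. It is \emph{omitted} in that round exactly when this path enters the fibre at the head of $e$.

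The vertex at which a path leaves a fibre is a bijective function of the vertex at which it enters. So all entry vertices are uniformly distributed, and $e$ is omitted with probability $2^{-s}$, independently in each round. The probability that some edge is omitted in at least $\eta k$ rounds is at most $d2^d\cdot2^k2^{-s\eta k}<1$. We may therefore assume that
\begin{itemize}[leftmargin=13mm]
\item[\textbf{(H2)}] every edge of every fibre is omitted in fewer than $\eta k$ rounds.
\end{itemize}

Let $e$ belong to $C_i$ in the fibre $y$, and let $f$ belong to $C_{i'}$ in a fibre $y'\ne y$. By \textbf{(H1)}, we have $i-w_r(y)\ne i'-w_r(y')$ in more than $\eta k$ rounds. By \textbf{(H2)}, in one of them $e$ is not omitted. The path containing $e$ in that round misses $f$.

\paragraph{The remaining pairs.} By \cite{bcmp}, $Q_s$ has a strongly separating system of at most $4s^2$ paths. Fix two edge-disjoint Hamilton paths of $Q_{d-s}$. For each path $R$ of the system and each of the two Hamilton paths, form a path of $Q_d$ that visits the fibres in the order of the Hamilton path and traverses their copies of $R$ alternately forwards and backwards.

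These at most $8s^2$ paths separate any two edges of one fibre from each other. Finally, let $e$ lie in a fibre and let the direction of $f$ be outside $I$. The projection of $f$ to $Q_{d-s}$ is missed by one of the two Hamilton paths. That Hamilton path, together with any $R$ containing the projection of $e$ to $Q_s$, gives a path that contains $e$ and misses $f$. This proves Theorem \ref{thm3}. \qed

\appendix
\section{Values of the counting bound}\label{app}

\begin{lemma}\label{kappa}
Let $d\to\infty$, and let $G$ have $n$ vertices and $m=(1+o(1))nd/2$ edges.
\begin{enumerate}[(a)]
\item We have $\kappa(G)\ge(1-o(1))\frac{d\log m}{2\log d}$. If $d=n^{o(1)}$, then $\kappa(G)=(1+o(1))\frac{d\log n}{2\log d}$.
\item Fix an integer $k\ge2$, and suppose that $n/d^{k-2}\to\infty$ and $n/d^{k-1}\to\beta\in[0,\infty)$. Then $\kappa(G)=(x+o(1))d/2$, where $x$ is the least number in $[k,k+1]$ with $(x/2)^k/k!\ge(k+1-x)\beta/2$.
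\end{enumerate}
\end{lemma}

\begin{proof}
(a) The lower bound is the usual entropy argument \cite{katona,bcmp}. Take $m$ distinct subsets of $[N]$ of total size at most $Nn$, and choose one uniformly at random. By subadditivity of entropy and concavity of the binary entropy function $H_2$,
\[\log_2m\le NH_2(n/m)=(2+o(1))N\,\frac{\log_2d}d.\]
For the upper bound, let $j:=\lceil\log m/\log(d/3)\rceil$ and $N:=\lceil jm/(n-1)\rceil$. Then $\binom Nj\ge(N/j)^j\ge m$, so $\kappa(G)\le N=(1+o(1))jd/2$.

(b) Let $N=\lceil yd/2\rceil$ for a fixed $y>0$. The set $[N]$ has $o(m)$ subsets of size less than $k$, and more than $m$ subsets of size $k+1$. So its $m$ smallest subsets have average size
\[k+1-\min\Big\{1,\frac{2(y/2)^k}{\beta\,k!}\Big\}+o(1),\]
where the minimum is $1$ if $\beta=0$. We have $\kappa(G)\le N$ exactly when this average is at most $N(n-1)/m=y+o(1)$. For large $d$, this holds if $y>x$ and fails if $y<x$.
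\end{proof}

\begin{example}
For $d=\alpha n$, take $k=2$ and $\beta=1/\alpha$ in (b). Then $\alpha x^2+4x=12$, so $\kappa(G)=(\sqrt{3\alpha+1}-1+o(1))n$, which is the value in \cite{fms}. For $d=\sqrt n$, take $k=3$ and $\beta=1$. Then $x=3$, so both separation numbers of a $\sqrt n$-regular expander are $(\frac32+o(1))\sqrt n$.
\end{example}

\end{document}
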